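\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Sf}{{\mathbb S^{n-1}}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\frp}{(-\Delta)^s_p}
\newcommand{\frpm}{(-\Delta)^s_{p,\pm}}
\newcommand{\frin}{(-\Delta)^s_\infty}

\title[A short proof of a nonlocal, nonlinear mean value expansion]{A short proof of the mean value expansion\\ for the fractional $p$-Laplacian}
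\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Like harmonic functions, the solutions of several nonlinear equations can be recognized by their mean values. Bucur and Squassina obtained such a characterization for the fractional $p$-Laplacian, $p\ge2$, from an expansion with remainder $\mathcal O(r^{2-2s})$. We give a short, self-contained proof of their theorem. It consists of one application of the mean value theorem and of the observation that, in the variable $|y|^2$, the kernel of the mean is a translate of the kernel of the operator. The remainder is bounded for every radius, with an explicit constant. The same observation gives their expansions for gradient dependent nonlocal operators.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic functions are the continuous functions that agree with their averages over balls. For nonlinear equations an exact identity of this kind is lost, but an asymptotic one often survives. Manfredi, Parviainen and Rossi \cite{MPR} characterized $p$-harmonic functions as those that agree, in the viscosity sense and up to $o(r^2)$, with a combination of their average, maximum and minimum over $B_r(x)$. Formulas adapted to the variational form of the $p$-Laplacian were found in \cite{BS,dTL}.

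For the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, the average is taken outside the ball, against the kernel $|y|^{-n}(|y|^2-r^2)^{-s}$ of M.~Riesz (see \cite{Landkof,Aba}). Letting $r\to0^+$ leads to Dynkin's definition of the operator, which is compared with the other definitions in \cite{Kwa}. An asymptotic formula for linear anisotropic operators is proved in \cite{BSlin}.

This paper is concerned with the case that is both nonlocal and nonlinear. Let $s\in(0,1)$ and $p\geq2$. The fractional $p$-Laplacian is
\[
\frp u(x):=\lim_{\eps\to0^+}\L^{s,p}_\eps u(x),\qquad
\L^{s,p}_\eps u(x):=\int_{|y|>\eps}\frac{g\big(u(x)-u(x-y)\big)}{|y|^{n+sp}}\,dy,\qquad g(t):=|t|^{p-2}t.
\]
Bucur and Squassina \cite{BS} measure the deviation of $u(x)$ from its mean by
\begin{equation}\label{defA}
\A^{s,p}_ru(x):=\int_{|y|>r}\left(\frac{|u(x)-u(x-y)|}{|y|^s}\right)^{p-2}\frac{u(x)-u(x-y)}{|y|^n(|y|^2-r^2)^s}\,dy .
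\end{equation}
Their main theorem, \cite[Theorem 2.7]{BS}, reads as follows.\footnote{Numbered statements are quoted from the arXiv versions of the cited papers.}

\medskip
\textbf{Main result 1.} \emph{Let $s\in(0,1)$, $p\ge2$ and $u\in C(\Omega)\cap L^\infty(\Rn)$, with $\Omega\subset\Rn$ open. Then $u$ is a viscosity solution of $\frp u=0$ in $\Omega$ if and only if, at every $x\in\Omega$ and in the viscosity sense,
\[
\A^{s,p}_ru(x)=o_r(1)\qquad\text{as } r\to0^+ .
\]}

All the difficulty lies in the expansion \cite[Theorem 2.3]{BS}
\begin{equation}\label{expansion}
\A^{s,p}_ru(x)=\frp u(x)+\mathcal O(r^{2-2s}),
\end{equation}
valid for bounded functions of class $C^2$ near $x$. The proof in \cite{BS} is the only one that we know of for $p>2$. It treats the regions $|y|<r$, $r<|y|<\eta$ and $|y|>\eta$ by three different estimates. It also uses first and second order expansions of the weight $|u(x)-u(x\pm y)|^{p-2}$, taken from the analysis of the limit $s\to1^-$, and two asymptotic formulas for integrals. The same three regions appear in the proof for $p=2$ in \cite[Theorem 2.2]{BSlin}.

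We prove \eqref{expansion} in Theorem \ref{thm:exp} by a single estimate on the whole space, based on two remarks. First, the quotient in parentheses in \eqref{defA} is bounded on all of $\Rn\setminus\{0\}$. By the mean value theorem, the nonlinearity then costs only a constant factor, and one is left to compare
\[
\int_r^\infty\frac{f(\rho)\,d\rho}{\rho(\rho^2-r^2)^s}\qquad\text{with}\qquad\int_0^\infty\frac{f(\rho)\,d\rho}{\rho^{1+2s}},
\qquad\text{where } |f(\rho)|\le K\rho^2\ \text{ for all }\rho>0.
\]
Second, in the variable $t=\rho^2$ this amounts to testing a bounded function against $t^{-s}\chi_{\{t>0\}}$ and against its translate by $r^2$. The $L^1$ distance between these two functions telescopes to $2\int_0^{r^2}t^{-s}\,dt$, which gives the remainder in \eqref{expansion}. We never expand the kernel, nor the function $|t|^{p-2}$, which is not differentiable at the origin if $2<p\le3$.

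The ingredients have precedents. The Lipschitz bound for $g$ is a standard way to control the principal value in a small ball, see \cite[Lemmas 3.4 and 3.6]{KKL}. The points $y$ and $-y$ are paired in \cite{BS} and in \cite[Section 3]{dTMO}, where higher order errors are obtained for a different approximation of $\frp$. The primitive of the difference of the two radial kernels is computed in \cite[proof of Theorem 2.2]{BSlin} and \cite[Proposition A.1]{BS}, where it handles the middle region. What we add is the global form of the quadratic bound for every $p\geq 2$, and the reading of that computation as a translation. Together they make the remaining steps unnecessary. No result of these papers is used in our proofs.

\medskip
The same argument applies to the gradient dependent operators $\frpm$ of Bjorland, Caffarelli and Figalli \cite{BCFgrad}. With the means $M_r^{s,p,\pm}$ of Subsection \ref{sec:cone}, it gives the second main result of \cite{BS}. (The labels $\pm$ of the means need a correction at critical points, see Remark \ref{rem:labels}.)

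\medskip
\textbf{Main result 2.} \emph{Let $s\in(1/2,1)$, $p\ge2$ and $u\in C(\Omega)\cap L^\infty(\Rn)$, with $\Omega\subset\Rn$ open. Then $u$ is a viscosity solution of $\frpm u=0$ in $\Omega$ if and only if, at every $x\in\Omega$ and in the viscosity sense,
\[
u(x)-M^{s,p,\pm}_ru(x)=o(r^{2s})\qquad\text{as } r\to0^+ .
\]}

We also recover the corresponding theorem for the infinity fractional Laplacian of \cite{BCFinf}. For this operator, means that do not involve the gradient are studied in \cite{dTEL}.

\medskip
The paper is arranged as follows. Section \ref{sec:frp} proves Main result 1, and Section \ref{sec:grad} deals with the gradient dependent operators. Both rest on the one-dimensional estimate proved in Appendix \ref{app}.

\section{The fractional $p$-Laplacian}\label{sec:frp}

\subsection{The expansion for smooth functions}

Let $s\in(0,1)$ and $p\ge2$, with the convention $0^0=1$ if $p=2$. Elements of $L^\infty(\Rn)$ are represented by bounded Borel functions, and $|\Sf|$ denotes the surface measure of the unit sphere.

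For $u\in C^2(B_\eta(x))\cap L^\infty(\Rn)$ we set
\[
K_1:=\sup_{y\ne0}\frac{|u(x)-u(x-y)|}{|y|^s},\qquad
K_2:=\sup_{y\ne0}\frac{|2u(x)-u(x+y)-u(x-y)|}{|y|^2}.
\]
Both numbers are finite. Indeed, the numerators are bounded, and by Taylor's formula they are $\mathcal O(|y|)$ and $\mathcal O(|y|^2)$, respectively, as $y\to0$.

The next theorem contains \eqref{expansion}.

\begin{theorem}\label{thm:exp}
Let $u\in C^2(B_\eta(x))\cap L^\infty(\Rn)$ for some $x\in\Rn$ and $\eta>0$. Then $\frp u(x)$ exists and, for every $r>0$,
\[
\big|\A_r^{s,p}u(x)-\frp u(x)\big|\le\frac{(p-1)\,|\Sf|}{2(1-s)}\,K_1^{p-2}K_2\;r^{2-2s}.
\]
\end{theorem}

\begin{proof}
Define
\[
G(y):=\frac{g\big(u(x)-u(x-y)\big)}{|y|^{s(p-2)}},\qquad f(\rho):=\int_{\Sf}G(\rho\omega)\,d\omega .
\]
These functions are bounded, since $|G|\le2K_1^{p-2}\sup|u|$. In polar coordinates,
\begin{equation}\label{polar}
\A_r^{s,p}u(x)=\int_r^\infty\frac{f(\rho)\,d\rho}{\rho(\rho^2-r^2)^s},\qquad
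\L^{s,p}_\eps u(x)=\int_\eps^\infty\frac{f(\rho)\,d\rho}{\rho^{1+2s}} .
\end{equation}
Given $y\neq0$, let $a:=u(x)-u(x-y)$ and $b:=u(x+y)-u(x)$, so that $|a|,|b|\le K_1|y|^s$ and $|a-b|\le K_2|y|^2$. Since $g$ is odd and $g'(t)=(p-1)|t|^{p-2}$, the mean value theorem gives
\[
|G(y)+G(-y)|=\frac{|g(a)-g(b)|}{|y|^{s(p-2)}}\le(p-1)K_1^{p-2}K_2\,|y|^2 .
\]
Hence, for all $\rho>0$,
\[
|f(\rho)|=\frac12\left|\int_{\Sf}\big(G(\rho\omega)+G(-\rho\omega)\big)\,d\omega\right|
\le\frac{(p-1)\,|\Sf|}{2}\,K_1^{p-2}K_2\,\rho^2 .
\]
We may therefore let $\eps\to0^+$ in \eqref{polar}, and Proposition \ref{prop:shift} gives the stated inequality.
\end{proof}

\begin{remark}
To see the mean value behind \eqref{defA}, consider the measure
\[
\left(\frac{|u(x)-u(x-y)|}{|y|^s}\right)^{p-2}\frac{dy}{|y|^n(|y|^2-r^2)^s}\qquad\text{on }\{|y|>r\}.
\]
In \cite{BS} its mass is denoted by $\D_r^{s,p}u(x)$, and the corresponding average of $u(x-y)$ by $\M^{s,p}_ru(x)$. If $u$ is not almost everywhere constant, the mass is positive for small $r$, and
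\[
\A_r^{s,p}u(x)=\D_r^{s,p}u(x)\big(u(x)-\M_r^{s,p}u(x)\big).
\]
The right-hand side is the expression used in \cite[Theorems 2.3 and 2.7]{BS}. Working with the left-hand side, we need not exclude constant functions.
\end{remark}

\subsection{The viscosity setting}\label{sec:visc}

Let $\Omega\subset\Rn$ be open, $u\in C(\Omega)\cap L^\infty(\Rn)$ and $x\in\Omega$. Take an open neighborhood $U\subset\Omega$ of $x$ and a bounded $\varphi\in C^2(\overline U)$ with $\varphi(x)=u(x)$, and put
\[
v:=\varphi\ \text{ in }U,\qquad v:=u\ \text{ in }\Rn\setminus U .
\]
We call $v$ an \emph{upper test function} at $x$ if $\varphi>u$ in $U\setminus\{x\}$, and a \emph{lower test function} at $x$ if $\varphi<u$ there.

\begin{definition}\label{def:sol}
The function $u$ is a viscosity solution of $\frp u=0$ in $\Omega$ if, at every $x\in\Omega$, each upper test function satisfies $\frp v(x)\le0$ and each lower test function satisfies $\frp v(x)\ge0$.
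\end{definition}

\begin{definition}\label{def:mean}
The relation $\A_r^{s,p}u(x)=o_r(1)$ holds at $x$ in the viscosity sense if the upper and the lower test functions at $x$ satisfy, respectively,
\[
\limsup_{r\to0^+}\A_r^{s,p}v(x)\le0\qquad\text{and}\qquad\liminf_{r\to0^+}\A_r^{s,p}v(x)\ge0 .
\]
\end{definition}

In \cite[Definition 2.6]{BS} these two inequalities are printed together, and with $u$ in place of $v$. We have stated them for the test function, to which the proof of \cite[Theorem 2.7]{BS} applies them, and with one inequality for each side of contact, as in \cite{MPR} and \cite[Definition 3.2]{BSlin}.

We can now prove Main result 1.

\begin{theorem}\label{thm:visc}
A function $u\in C(\Omega)\cap L^\infty(\Rn)$ is a viscosity solution of $\frp u=0$ in the open set $\Omega$ if and only if $\A_r^{s,p}u(x)=o_r(1)$ in the viscosity sense at every $x\in\Omega$.
\end{theorem}

\begin{proof}
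A test function $v$ at $x$ is bounded and of class $C^2$ near $x$. By Theorem \ref{thm:exp},
\[
\lim_{r\to0^+}\A_r^{s,p}v(x)=\frp v(x).
\]
Thus Definitions \ref{def:sol} and \ref{def:mean} impose the same condition on $v$.
\end{proof}

\section{Gradient dependent operators}\label{sec:grad}

In this section $s\in(1/2,1)$ and $c_s:=\sin(\pi s)/\pi$. When $\nabla u(x)\neq0$ we write $z(x):=\nabla u(x)/|\nabla u(x)|$. All the operators and means below are built from the following integrals, where $\omega,\zeta\in\Sf$:
\begin{align*}
\L u(x,\omega,\zeta)&:=\int_0^\infty\frac{2u(x)-u(x+\rho\omega)-u(x-\rho\zeta)}{\rho^{1+2s}}\,d\rho,\\
M^s_ru(x,\omega,\zeta)&:=c_sr^{2s}\int_r^\infty\frac{u(x+\rho\omega)+u(x-\rho\zeta)}{\rho(\rho^2-r^2)^s}\,d\rho .
\end{align*}
For $u\in C^2(B_\eta(x))\cap L^\infty(\Rn)$, Taylor's formula and the boundedness of $u$ give
\[
K_3:=\sup_{y\neq0}\frac{|u(x+y)-u(x)-\nabla u(x)\cdot y|}{|y|^2}<\infty .
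\]

\begin{lemma}\label{lem:ray}
Let $u\in C^2(B_\eta(x))\cap L^\infty(\Rn)$. If $\omega=\zeta$ or $\nabla u(x)=0$, then for every $r>0$
\begin{equation}\label{ray}
\big|u(x)-M_r^su(x,\omega,\zeta)-c_sr^{2s}\L u(x,\omega,\zeta)\big|\le2K_3r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $f(\rho):=2u(x)-u(x+\rho\omega)-u(x-\rho\zeta)$ is bounded, and $|f(\rho)|\le2K_3\rho^2$ because $\nabla u(x)\cdot(\omega-\zeta)=0$. The substitution $\rho^2=r^2(1+t)$ and Euler's integral give
\[
2c_sr^{2s}\int_r^\infty\frac{d\rho}{\rho(\rho^2-r^2)^s}=c_s\int_0^\infty\frac{dt}{t^s(1+t)}=1,
\]
so that
\[
u(x)-M_r^su(x,\omega,\zeta)=c_sr^{2s}\int_r^\infty\frac{f(\rho)\,d\rho}{\rho(\rho^2-r^2)^s}.
\]
Now apply Proposition \ref{prop:shift}, and note that $c_s\le1-s$.
\end{proof}

For the operators below, viscosity solutions are defined as in Definition \ref{def:sol}. For a mean $M_r$, the relation $u(x)-M_ru(x)=o(r^{2s})$ in the viscosity sense is Definition \ref{def:mean} with $r^{-2s}\big(v(x)-M_rv(x)\big)$ in place of $\A_r^{s,p}v(x)$.

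\subsection{The gradient dependent $p$-Laplacian}\label{sec:cone}

Let $p\ge2$. The operator of \cite[Section 4]{BCFgrad} involves two constants $c_p\in[0,1)$ and $\alpha_p>0$, whose values play no role here. For $\xi\in\Sf$, the cap $S_\xi:=\{\omega\in\Sf:\omega\cdot\xi\ge c_p\}$ has a measure $\sigma_p>0$ that does not depend on $\xi$. Put
\[
L_\xi u(x):=\frac1{\alpha_p}\int_{S_\xi}\L u(x,\omega,\omega)\,d\omega,\qquad
M_{r,\xi}u(x):=\frac1{\sigma_p}\int_{S_\xi}M_r^su(x,\omega,\omega)\,d\omega .
\]
If $\nabla u(x)\ne0$, then $\frpm u(x):=L_{z(x)}u(x)$ and $M_r^{s,p,\pm}u(x):=M_{r,z(x)}u(x)$. If $\nabla u(x)=0$, then
\begin{align*}
(-\Delta)^s_{p,+}u(x)&:=\sup_{\xi\in\Sf}L_\xi u(x),& M_r^{s,p,+}u(x)&:=\inf_{\xi\in\Sf}M_{r,\xi}u(x),\\
(-\Delta)^s_{p,-}u(x)&:=\inf_{\xi\in\Sf}L_\xi u(x),& M_r^{s,p,-}u(x)&:=\sup_{\xi\in\Sf}M_{r,\xi}u(x).
\end{align*}

\begin{remark}\label{rem:labels}
These are the operators and the means of \cite[Subsection 3.1]{BS}, written in polar coordinates, except that there the supremum of the means carries the label $+$ and the infimum the label $-$. The two labels have to be exchanged for the expansion to hold at critical points, because $\sup_\xi\big(u(x)-M_{r,\xi}u(x)\big)=u(x)-\inf_\xi M_{r,\xi}u(x)$.
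\end{remark}

The next statement covers \cite[Theorems 3.1 and 3.4]{BS}.

\begin{theorem}\label{thm:cone}
If $u\in C^2(B_\eta(x))\cap L^\infty(\Rn)$, then for either sign and every $r>0$
\[
\Big|u(x)-M_r^{s,p,\pm}u(x)-\frac{c_s\alpha_p}{\sigma_p}\,r^{2s}\,\frpm u(x)\Big|\le2K_3r^2 .
\]
As a consequence, Main result 2 holds.
\end{theorem}

\begin{proof}
Averaging \eqref{ray}, with $\zeta=\omega$, over $S_\xi$, we get
\[
\Big|u(x)-M_{r,\xi}u(x)-\frac{c_s\alpha_p}{\sigma_p}\,r^{2s}L_\xi u(x)\Big|\le2K_3r^2\qquad\text{for all }\xi\in\Sf .
\]
If $\nabla u(x)\neq0$, choose $\xi=z(x)$. Otherwise, use that the suprema, and the infima, of two bounded functions differ by at most their uniform distance. This proves the inequality.

For a test function $v$ at $x$, it follows that $r^{-2s}\big(v(x)-M_r^{s,p,\pm}v(x)\big)$ tends to a positive multiple of $\frpm v(x)$ as $r\to0^+$. Hence the two viscosity conditions on $v$ coincide.
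\end{proof}

\subsection{The infinity fractional Laplacian}

We recall the operator of \cite{BCFinf} and its mean in the form given in \cite[Subsection 3.2]{BS}. If $\nabla u(x)\neq0$, then
\[
\frin u(x):=\L u\big(x,z(x),z(x)\big),\qquad \M_r^{s,\infty}u(x):=M_r^su\big(x,z(x),z(x)\big).
\]
If $\nabla u(x)=0$, then
\[
\frin u(x):=\sup_{\omega\in\Sf}\inf_{\zeta\in\Sf}\L u(x,\omega,\zeta),\qquad
\M_r^{s,\infty}u(x):=\sup_{\omega\in\Sf}\inf_{\zeta\in\Sf}M_r^su(x,\omega,\zeta).
\]
The next statement covers \cite[Theorems 3.8 and 3.9]{BS}.

\begin{theorem}
If $u\in C^2(B_\eta(x))\cap L^\infty(\Rn)$, then for every $r>0$
\[
\big|u(x)-\M_r^{s,\infty}u(x)-c_sr^{2s}\frin u(x)\big|\le2K_3r^2 .
\]
As a consequence, a function $u\in C(\Omega)\cap L^\infty(\Rn)$ is a viscosity solution of $\frin u=0$ in $\Omega$ if and only if $u(x)-\M_r^{s,\infty}u(x)=o(r^{2s})$ in the viscosity sense at every $x\in\Omega$.
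\end{theorem}

\begin{proof}
If $\nabla u(x)\ne0$, the inequality is \eqref{ray} with $\omega=\zeta=z(x)$. Let $\nabla u(x)=0$. We have $M_r^su(x,\omega,\zeta)=m(\omega)+m(-\zeta)$ for a bounded function $m$ on $\Sf$, and therefore
\[
u(x)-\M_r^{s,\infty}u(x)=u(x)-\inf m-\sup m=\sup_{\omega\in\Sf}\inf_{\zeta\in\Sf}\big(u(x)-M_r^su(x,\omega,\zeta)\big).
\]
The bound \eqref{ray} is uniform in $(\omega,\zeta)$, so it is preserved by $\sup_\omega\inf_\zeta$ (the same step is used in \cite[Section 3]{dTEL}). The viscosity statement follows as in Theorem \ref{thm:cone}.
\end{proof}

\appendix

\section{A one-dimensional estimate}\label{app}

\begin{proposition}\label{prop:shift}
Let $s\in(0,1)$, and let $f\colon(0,\infty)\to\R$ be bounded and measurable, with $|f(\rho)|\le K\rho^2$ for all $\rho>0$. Then, for every $r>0$,
\[
\left|\int_r^\infty\frac{f(\rho)\,d\rho}{\rho(\rho^2-r^2)^s}-\int_0^\infty\frac{f(\rho)\,d\rho}{\rho^{1+2s}}\right|\le\frac{K}{1-s}\,r^{2-2s}.
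\]
\end{proposition}

\begin{proof}
Both integrals converge absolutely, by the two bounds on $f$ and because $0<s<1$. Let $h:=r^2$, and let $k(t):=t^{-s}$ for $t>0$ and $k(t):=0$ for $t\le0$. With $t=\rho^2$, the quantity to be estimated is
\[
\left|\int_0^\infty f(\rho)\big(k(\rho^2-h)-k(\rho^2)\big)\frac{d\rho}{\rho}\right|\le\frac K2\int_0^\infty|k(t-h)-k(t)|\,dt .
\]
The last integrand equals $k(t)$ for $t<h$ and $k(t-h)-k(t)$ for $t>h$. Hence, for every $T>h$,
\[
\int_0^T|k(t-h)-k(t)|\,dt=\int_0^hk+\int_0^{T-h}k-\int_h^Tk\le2\int_0^hk=\frac{2r^{2-2s}}{1-s}.
\]
Letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
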